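# Sharp limits of ℤ₂ protection for ultracold atoms in bichromatic optical flux lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how large a bichromatic deformation the ℤ₂ topological insulator of Béri and Cooper can tolerate. Ardabili, Dereli and Müstecaplıoğlu concluded from numerical examples that its lowest two bands are always protected. We prove that this protection can be destroyed at every lattice depth $V$, and we find the sharp thresholds in deep lattices. Under an isotropic deformation the insulator survives up to an explicit amplitude of order $\sqrt{VE_R}$, which is exponentially larger than its gap. An exponentially small anisotropy of one sign makes it trivial. For deformations on the tunnelling scale we obtain the phase diagram in closed form, for arbitrary amplitudes and laser phases. In shallow lattices we prove protection at arbitrarily large ratios of deformation to depth. All results concern the full continuum Hamiltonian.

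## I. Introduction

Two-dimensional insulators with time-reversal symmetry carry a ℤ₂ invariant that protects their edge modes [1,2]. A symmetric perturbation smaller than half the gap cannot change this invariant. The effect of larger perturbations depends on the system.

Béri and Cooper [3] proposed a ℤ₂ insulator for ultracold atoms, built from two copies of an optical flux lattice [4]. Ardabili, Dereli and Müstecaplıoğlu [5] added second harmonics and computed two inversion-symmetric deformations at one depth. They found a trivial lowest band, and reported that the lowest two bands together are always protected. They did not locate a phase boundary, and we know of no later work that does.

Related results treat other settings. Magnetic translations can enforce a quantum spin Hall phase [6], but the deformation breaks the corresponding half translations. Formulas for the ℤ₂ index of superlattice bands [7] are perturbative and use inversion. The triangular Hofstadter model has been analysed with staggered flux and dimerized hopping [8]. Rigorous deep-lattice analyses exist for scalar particles in strong magnetic fields [9] and for a continuum Chern band model [10].

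Our purpose is to find where the protection ends. We extend the tunnelling method of Helffer and Sjöstrand [11,12] to this matrix potential. We then locate every closing of the middle gap of the resulting lattice model. Without spin mixing, that model interpolates between the known triangular [4,13] and kagome [14] flux models. We solve it with arbitrary spin mixing and sublattice energies.

Section II defines the model. Section III recalls how the invariant is computed, states four theorems and proves them. Section IV concludes.

## II. Model system

Let $\mathbf k_1,\mathbf k_2,\mathbf k_3$ be unit vectors with zero sum, and put $\theta_j=\mathbf k_j\cdot\mathbf r$. In units of the recoil energy $E_R$,

$$
H=-\Delta+F\cdot\Gamma,\qquad F_j=V\cos\theta_j+W_j\cos(2\theta_j+\phi_j)\ \ (j\le3),\qquad F_4=\delta V. \tag{1}
$$

Here $\Gamma=(\Sigma_1,\Sigma_2\sigma_3,\Sigma_3,\Sigma_2\sigma_1)$, where $\Sigma_i$ and $\sigma_i$ are two sets of Pauli matrices. The $\Gamma_j$ anticommute with each other and commute with time reversal $\Theta=i\sigma_y\hat K$. The family of Ref. [5] is

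$$
W_1=W_2=V',\quad W_3=V'',\quad \phi_1=\phi_2=\phi,\quad \phi_3=-\phi'.
$$

We fix $\delta$ and write

$$
f=(\cos\theta_1,\cos\theta_2,\cos\theta_3,\delta),\qquad \rho=\sqrt{3+\delta^2},\qquad U=\rho-|f|\ge0 .
$$

**Quaternions.** Since $\Theta^2=-1$, we identify $\mathbb C^4$ with $\mathbb H^2$, with scalars acting on the right. One quaternionic eigenvector is one Kramers pair. Let $g_0=1,g_1,g_2,g_3$ be the quaternion units, and regard $F$ as $F_4+\sum_jF_jg_j$. Four anticommuting Hermitian involutions on $\mathbb H^2$ are unique up to a unitary. So we may take

$$
F\cdot\Gamma=\begin{pmatrix}0&F\\ \bar F&0\end{pmatrix},\qquad e(q)=\frac1{\sqrt2}\begin{pmatrix}1\\-\bar q\end{pmatrix},\qquad q=\frac F{|F|},
$$

where $e(q)$ has eigenvalue $-|F|$. By the same uniqueness, permutations and sign changes of the $\Gamma_j$ are implemented by unitaries that commute with $\Theta$.

**Wells.** The zeros of $U$ are the points where all $\theta_j\in\pi\mathbb Z$. They form a triangular lattice with bonds $\pm\mathbf b_j$, where $\mathbf b_j\perp\mathbf k_j$ and $\sum_j\mathbf b_j=0$. There are four sublattices $a=0,1,2,3$, containing $0,\mathbf b_1,\mathbf b_2,\mathbf b_3$. On them $s^a_j=\cos\theta_j$ has the signs $({+}{+}{+})$, $({+}{-}{-})$, $({-}{+}{-})$, $({-}{-}{+})$, and $f/\rho=q_a=g_aq_0\bar g_a$.

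At $W=0$ all wells are related by symmetry. If $W_i=W_j$ and $\phi_i=\phi_j$, the mirror $\theta_i\leftrightarrow\theta_j$ is a symmetry that exchanges sublattices $i$ and $j$.

The relevant energies are

$$
m_j=\frac{W_j\cos\phi_j}{\rho},\qquad \varepsilon_a=-\sum_js^a_jm_j,\qquad \omega=\sqrt{3V/\rho},
$$

$$
t=C_\delta V^{3/4}e^{-S\sqrt V},\qquad S=\frac2{\sqrt3}\int_0^\pi\Big(\rho-\sqrt{\rho^2-2\sin^2\tau}\Big)^{1/2}d\tau . \tag{2}
$$

The $\varepsilon_a$ are the well offsets, $\omega$ is the oscillator spacing and $t$ is the tunnelling amplitude. The constant $C_\delta>0$ is fixed by Eq. (7) below.

## III. Results

### A. The invariant and the theorems

A *band* means a Kramers pair of Bloch bands. The lowest $n$ bands are *isolated* if a gap lies above them at every $\mathbf k$. They are *insulating* if this is also a gap in the spectrum of $H$.

Isolated bands have an invariant $\nu_n\in\{0,1\}$ [1]. It is constant along time-reversal symmetric deformations that keep them isolated, and it vanishes for bands of decoupled sites. With inversion symmetry, $(-1)^{\nu_n}$ is the product of the parities of these bands at $\mathbf k=0$ and at the three points $M_j=\mathbf k_j/2$ [2].

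**Theorem 1 (thresholds in deep lattices).** *Let $\phi=\phi'=0$, let $V',V''\ge0$, and put*

$$V_c=\tfrac12\sqrt{3\rho V}.$$

*Fix $0<\eta<1$ and $K>0$. For all sufficiently large $V$, the lowest two bands have the following properties.*

*(a) If $V'=V''$, $V'+V''\le(1-\eta)V_c$ and $|\delta|\le\frac14$, they are insulating and $\nu_2=1$. The gap lies between two positive constant multiples of $t$.*

*(b) If $V''\le V'$ and $V'+V''\le(1-\eta)V_c$, then $\nu_2=1$ whenever they are isolated.*

*(c) If $V''\le V'\le KV$ and $V'+V''\ge(1+\eta)V_c$, then $\nu_2=0$ whenever they are isolated. For fixed ratios $V'/V>V''/V$, they are insulating once $V$ is large enough.*

*(d) If $V''-V'\ge e^{\eta\sqrt V}t$ and $V'+V''\le(1-\eta)V_c$, they are insulating and $\nu_2=0$.*

The range in (a) includes the value $\delta=\frac14$ used in Ref. [3].

The next theorem resolves the transition between (b) and (d), and does not need inversion symmetry. For $\{j,k,l\}=\{1,2,3\}$ define

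$$
R_j^\pm=\sqrt{(m_k\pm m_l)^2+4t^2},\qquad A_j=2|m_j|-R_j^+-R_j^-,\qquad B_j=2m_j+R_j^+-R_j^- .
$$

**Theorem 2 (phase diagram on the tunnelling scale).** *Fix $K,\eta>0$. Let $V$ be sufficiently large, let $|W_j|\le Kt$, and let the phases be arbitrary. If all $|A_j|\ge\eta t$, the lowest two bands are isolated. If all $|B_j|\ge\eta t$, the lowest band is isolated. In the respective cases,*

$$
(-1)^{\nu_2}=\operatorname{sgn}(A_1A_2A_3),\qquad(-1)^{\nu_1}=\operatorname{sgn}(B_1B_2B_3). \tag{3}
$$

For example, take $V',V''>0$ and $\phi=\phi'=0$. The lowest band is then trivial, and the lowest two become trivial when $V''$ passes

$$V''=\sqrt{V'^2+\rho^2t^2}+\rho t+o(t).$$

With $\phi'=\pi$ instead, the lowest band is itself topological beyond $V''=\sqrt{V'^2+\rho^2t^2}-\rho t+o(t)$.

**Theorem 3 (failure at every depth).** *Fix any $V>0$. Let $\phi=\pi/2$, $\phi'=\pi$ and $V'=V''=W$. For large $W$ the lowest two bands are insulating and $\nu_2=0$. Their gap tends to $V/\sqrt3$ as $W\to\infty$.*

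**Theorem 4 (shallow lattices).** *There is $c>0$ with the following property. If $|\delta|\le\frac14$, $0<V\le c$, $|W_j|\le c$ and*

$$|W_1W_2W_3\sin(\phi_1+\phi_2+\phi_3)|\le cV,$$

*then the lowest two bands are isolated and $\nu_2=1$.*

For $\phi=\phi'=0$, the permitted deformation therefore does not shrink as $V\to0$.

### B. Reduction to a lattice model

Put $h=V^{-1/2}$. The letters $c,C,N$ denote positive constants independent of $h$.

**Lemma 1.** *Suppose that $F/V$ converges smoothly as $V\to\infty$, and that the modulus of the limit has nondegenerate global maxima. To each nearby local maximum of $|F|$, attach the harmonic approximation of $-\Delta-|F|$.*

*For fixed $n$, band $n$ lies within $o(\sqrt V)$ of the $n$th level of these oscillators in one cell. Up to $o(1)$, its eigenvectors are combinations of Bloch sums of oscillator states times the local $e(q)$, using only levels within $o(\sqrt V)$ of that one. The same holds for a Dirichlet problem containing one well.*

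*Proof.* We follow Simon's scalar argument [15] for $H/V$. Localization to discs of radius $h^{2/5}$ costs $O(h^{6/5})$. Outside the discs, the lower eigenvalue of the potential exceeds its minimum by at least $ch^{4/5}$.

Inside a disc, diagonalize $F\cdot\Gamma$ by a smooth unitary. This adds a bounded term to $\nabla$. It changes the kinetic form by at most $h^{1/2}\|h\nabla\psi\|^2+Ch^{3/2}\|\psi\|^2$. The upper component lies higher by a constant, and the Taylor remainder for the lower component is $O(h^{6/5})$.

Min–max now gives the lower bounds with error $o(h)$. Cut-off oscillator states are quasimodes with error $o(h)$, which gives the upper bounds and the eigenvectors. ∎

For $W_j=O(\sqrt V)$, the expansion $U\simeq3|\mathbf r-a|^2/4\rho$ gives the levels $-\rho V+\varepsilon_a+(n_1+n_2+1)\omega$.

**Lemma 2.** *Let $W_j=O(\sqrt V)$. Select sublattices whose ground levels lie at least $c\omega$ below all other oscillator levels. On the corresponding bands, $H$ is unitarily equivalent to a lattice operator with one quaternionic orbital per selected well. The equivalence respects translations, $\Theta$, and inversion when present. Up to $o(t)$ in norm, this operator has only real on-site terms $\mu_a$ and nearest-neighbour hoppings. Moreover:*

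*(i) The $\mu_a$ respect the symmetries of $H$, and $\partial\mu_a/\partial W_j=-s_j^a\cos\phi_j/\rho+o(1)$ uniformly.*

*(ii) Every hopping is $O(V^Nt)$.*

*(iii) If $\mu_a-\mu_b=O(e^{-c/h})$, the hopping is*

$$
-t_{ab}\,\frac{1+q_a\bar q_b}{|1+q_a\bar q_b|}+o(t). \tag{4}
$$

*Here $t_{ab}/t$ is a positive continuous function of the $hW_j$ and $\phi_j$. It equals $1$ at $W=0$ and respects the symmetries.*

*Proof.* Write $P=H/V+\rho=-h^2\Delta+f\cdot\Gamma+\rho+hY$. The matrix $Y$ and its derivatives are bounded.

*Step 1: minimal paths.* Let $d=d_a$ be the distance from the well $a$ in the Agmon metric $U\,d\mathbf r^2$. Take $a=0$ and set $\theta_{1,2}=\xi\pm\tau$, so that $d\mathbf r^2=4d\xi^2+\frac43d\tau^2$.

Reflections that preserve $U$ fold the Voronoi cell of the well onto the triangle $0\le3\xi\le\tau\le\pi/2$. They send the cell boundary to $\tau=\pi/2$. On this triangle,

$$
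|f(0,\tau)|^2-|f(\xi,\tau)|^2=(1-\cos2\xi)(1+\cos2\tau+\cos2\xi)\ge\sin^2\xi .
$$

Hence $U(\xi,\tau)\ge U(0,\tau)+\sin^2\xi/2\rho$. Every path from the well to its cell boundary therefore has length at least $S/2$, with equality only along a half bond. In particular, whole bonds are minimal paths of length $S$.

We use a standard fact about the Agmon distance from a nondegenerate well [11,12]. Near an initial segment of a minimal path that stops short of its end and meets no other well, $d$ is smooth and $|\nabla d|^2=U$. The neighbourhood can be chosen to be a union of gradient lines leaving the well. This applies to each half bond.

Let $\kappa$ be the transverse second derivative of $d$ on a bond, and let a prime denote the derivative along it. Differentiating $|\nabla d|^2=U$ twice gives

$$2\sqrt U\,\kappa'+2\kappa^2=\partial_\perp^2U>0 .$$

Since $\kappa>0$ at the well, it stays positive.

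*Step 2: WKB solution.* Let $\psi_a$ be the normalized Dirichlet ground state of $P$ on the disc about $a$ whose radius is $\frac34$ of a bond. This disc contains the closed Voronoi cell, and meets only the discs of nearest neighbours. By Lemma 1, the eigenvalue $\lambda_a$ is simple over $\mathbb H$ and has a gap $ch$ above it. Put $\mu_a=V(\lambda_a-\rho)$. The Feynman–Hellmann formula and Lemma 1 give (i).

Let $Q(\mathbf r)$ project onto the upper eigenspace of $f\cdot\Gamma$. Near the six half bonds,

$$
e^{d/h}Pe^{-d/h}=2|f|Q+h(2\nabla d\cdot\nabla+\Delta d+Y)-h^2\Delta .
$$

We solve $Pv=vE$ formally, with $v=h^{-1/2}e^{-d/h}\sum_{n\ge0}h^nv_n$ and $E=\sum_{n\ge1}h^nE_n$. For now the $E_n$ with $n\ge2$ may be quaternions.

The linear part of $\nabla d$ at the well is a positive multiple of the identity. By Sternberg's theorem [16], $\nabla d$ is linear in suitable smooth coordinates. Parallel transport along gradient lines is therefore smooth. Also, $\nabla d\cdot\nabla\beta=g$ has a smooth solution exactly when $g(a)=0$.

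Let $\tilde e_a$ be the parallel transport of $e(q_a)$ within the lower eigenspace. Take $v_0=\alpha_a\tilde e_a$, where $\alpha_a>0$ solves the real equation

$$
2\nabla d\cdot\nabla\alpha_a+(\Delta d+\tilde e_a^*Y\tilde e_a-E_1)\alpha_a=0 .
$$

The real number $E_1$ makes the bracket vanish at $a$.

For $n\ge1$, the upper component of the equation at order $h^n$ determines $Qv_n$. Write $(1-Q)v_n=v_0\beta_n$. The lower component at order $h^{n+1}$ reads $2\nabla d\cdot\nabla\beta_n=E_{n+1}+(\text{known terms})$. It is solvable for exactly one $E_{n+1}$.

Sum the series asymptotically. Take a cutoff $\chi$ equal to $1$ near the half bonds, and normalize $\chi v$. Since $\langle\chi v,P\chi v\rangle$ is real, $E$ is real up to $O(h^\infty)$. The gap then gives $E-\lambda_a=O(h^\infty)$ and, with a suitable phase for $\psi_a$, $\|\psi_a-\chi v\|=O(h^\infty)$.

*Step 3: weighted estimates.* We have $f\cdot\Gamma+\rho\ge U$. So for Dirichlet functions $z$ and real Lipschitz weights $\Phi$,

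$$
\operatorname{Re}\langle e^{2\Phi/h}z,(P-\lambda_a)z\rangle\ge\|h\nabla(e^{\Phi/h}z)\|^2+\int(U-|\nabla\Phi|^2-Ch)\,|e^{\Phi/h}z|^2 . \tag{5}
$$

We use the weights of Refs. [11,12]. First take $\Phi_0=d-Lh\log\max(d/h,L)$. Where $d>Lh$ we have $U-|\nabla\Phi_0|^2\ge LhU/d\ge cLh$. Elsewhere $e^{\Phi_0/h}$ is bounded. For large $L$, Eq. (5) gives $\|e^{d/h}\psi_a\|_{H^1}=O(h^{-N})$.

Next take $z=\chi(\psi_a-v)$ and

$$
\Phi=\min\{\Phi_0+nh\log(1/h),\,\Phi_1\},\qquad \Phi_1(x)=\min_{y\in\operatorname{supp}\nabla\chi}\big[d(y)+(1-\epsilon)d(y,x)\big],
$$

where $d(y,x)$ is the Agmon distance. The coefficient in Eq. (5) is again at least $h$ where $d>Lh$. There are three contributions to bound.

- On $\operatorname{supp}\nabla\chi$ we have $\Phi\le d$. So $[P,\chi](\psi_a-v)$ has weighted norm $O(h^{-N})$, with $N$ independent of $n$.
- The WKB remainder has weighted norm $O(h^\infty)$.
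- On $\{d\le Lh\}$, the weighted norm of $z$ is $O(h^\infty)$.

Thus $\|e^{\Phi/h}z\|_{H^1}=O(h^{-N})$. By Step 1, no minimal path from $a$ to a point of a half bond meets $\operatorname{supp}\nabla\chi$. For small $\epsilon$ we therefore have $\Phi_1\ge d+c$ near the half bonds, so there $\Phi=\Phi_0+nh\log(1/h)$ for small $h$. Since $n$ is arbitrary,

$$
e^{d/h}(\psi_a-v)=O(h^\infty)\quad\text{in $H^1$ near the half bonds.} \tag{6}
$$

*Step 4: the lattice operator.* Cut $\psi_a$ off radially near the edge of its disc, keeping its name. The residual $r_a=(P-\lambda_a)\psi_a$ is supported where $d_a\ge S/2+c$.

Let $\Psi$ and $\mathcal R$ be the operators with columns $\psi_a$ and $r_a$. Let $\Pi$ project onto the selected bands. The identity $P\Psi=\Psi\lambda+\mathcal R$ and the gap $ch$ give $\|(1-\Pi)\Psi\|\le C\|\mathcal R\|/h$. Step 3 gives $\Psi^*\Psi=1+O(h^{-N}e^{-S/h})$.

Lemma 1 fixes the rank of $\Pi$ at each $\mathbf k$. Hence $\Pi\Psi(\Psi^*\Pi\Psi)^{-1/2}$ is a unitary onto the range of $\Pi$. It respects the stated symmetries, and it transforms $P$ into

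$$
\operatorname{diag}(\lambda_a)+\tfrac12(\Psi^*\mathcal R+\mathcal R^*\Psi)+O(e^{-(S+c)/h}).
$$

The diagonal entries of $\Psi^*\mathcal R$ fit into the error term. Step 3 and $d_a+d_b\ge S$ give (ii).

*Step 5: the hopping.* Let $\zeta$ decrease from $1$ on the side of $a$ to $0$ on the side of $b$, across a thin strip about their bisector. Then $\langle(1-\zeta)\psi_a,r_b\rangle$ and $\langle\zeta r_a,\psi_b\rangle$ are $O(e^{-(S+c)/h})$. Under the hypothesis of (iii), integration by parts gives

$$
\langle\psi_a,r_b\rangle=h^2\int\nabla\zeta\cdot(\psi_a^*\nabla\psi_b-\nabla\psi_a^*\,\psi_b)+O(e^{-(S+c)/h}).
$$

By Step 1, only a neighbourhood of the bond midpoint contributes. By Eq. (6), the leading term is

$$
\int\nabla\zeta\cdot(\nabla d_a-\nabla d_b)\,\alpha_a\alpha_b\,\tilde e_a^*\tilde e_b\,e^{-(d_a+d_b)/h}. \tag{7}
$$

On the bond, $d_a+d_b=S$, its transverse second derivative is positive, and $\nabla\zeta$ is antiparallel to $\nabla d_a-\nabla d_b$. Laplace's method gives a strictly negative multiple of $h^{1/2}e^{-S/h}\tilde e_a^*\tilde e_b$. Multiplication by $V$ defines $t_{ab}$, and at $W=0$ it defines $C_\delta$.

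Along the bond, $f$ traces a straight segment that avoids $0$. Hence $f/|f|=e^{sn}q_a$ for $0\le s\le\ell<\pi$, with $n$ a fixed imaginary unit. Since $e^*\partial_se=-n/2$, parallel transport gives

$$\tilde e_a^*\tilde e_b=e^{-\ell n/2}=\frac{1+q_a\bar q_b}{|1+q_a\bar q_b|}.$$

This proves Eq. (4). ∎

### C. Exact solution of the lattice model

Multiply the orbitals of sublattice $a$ on the right by $g_a$. The quaternion in Eq. (4) becomes $\pm u_j$, where $u_j$ is the imaginary unit along $g_j+q_0g_j\bar q_0$. The identity $(g_j+q_0g_j\bar q_0)q_0=2(\delta g_j-1)/\rho$ shows that

$$u_i\cdot u_j=\gamma:=\frac1{1+\delta^2}>0\qquad(i\ne j).$$

Put $x_j=-2t\cos(\mathbf k\cdot\mathbf b_j)$ and $w_j=x_ju_j$. For equal hoppings and on-site energies $\varepsilon_a$, the Bloch matrix is

$$
\mathcal H(\mathbf k)=\begin{pmatrix}\varepsilon_0&w_1&w_2&w_3\\-w_1&\varepsilon_1&-w_3&w_2\\-w_2&w_3&\varepsilon_2&-w_1\\-w_3&-w_2&w_1&\varepsilon_3\end{pmatrix}. \tag{8}
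$$

Since $\sum_j\mathbf b_j=0$, we have $\sqrt3\,t\le|x|\le2\sqrt3\,t$. Two of the $x_j$ vanish only at the points $M_j$.

**Lemma 3.** *Away from the points $M_j$, the second and third eigenvalues of $\mathcal H(\mathbf k)$ are distinct. If at least two $m_j$ are nonzero, all four eigenvalues are distinct there.*

*Proof.* By cyclic relabelling, assume $x_2x_3\ne0$. Let $E$ be a multiple eigenvalue, so that $X=\mathcal H-E$ has rank at most two. Put $y_a=\varepsilon_a-E$ and $D=y_0y_1-x_1^2$. If $D\ne0$, the Schur complement of the upper left block vanishes. Its off-diagonal entry gives

$$
-Dw_1=y_0w_3w_2-y_1w_2w_3+w_2w_1w_2+w_3w_1w_3 . \tag{9}
$$

This also holds for $D=0$. Indeed, the underlying identity is polynomial in the matrix entries, and $X$ is a limit of Hermitian matrices of rank two whose upper left block is invertible.

For imaginary $w$ we have $ww_1w=|w|^2w_1-2(w\cdot w_1)w$. The real part of Eq. (9) is therefore $(y_1-y_0)\gamma x_2x_3=0$, so $y_0=y_1$. The lower right block gives $y_2=y_3$ in the same way. Together these force $m_2=m_3=0$, which proves the second claim.

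Now let $E$ be both the second and the third eigenvalue. Then $X$ has at most one eigenvalue of each sign. No principal $2\times2$ block can be definite, and in particular $D\le0$.

Suppose $x_1\ne0$. The scalar products of Eq. (9) with $w_2$ and $w_3$ give

$$D=x_2^2+(2\gamma-1)x_3^2=x_3^2+(2\gamma-1)x_2^2 .$$

Their mean is $D=\gamma(x_2^2+x_3^2)>0$, a contradiction.

Suppose $x_1=0$. Both diagonal blocks are scalar and not definite, so they vanish. The off-diagonal block must then be singular, which means $(w_3w_2^{-1})^2=-1$. This requires $w_2\cdot w_3=0$, contradicting $\gamma x_2x_3\ne0$. ∎

### D. Proofs of the theorems

Inversion acts on the Bloch sum over sublattice $a$ by $e^{-2i\mathbf k\cdot\mathbf b_a}$, with $\mathbf b_0=0$. All four sums are even at $\mathbf k=0$. At $M_j$, those on sublattices $0$ and $j$ are even and the other two are odd.

**Proof of Theorem 2.** By Lemma 2, the lowest four bands are described by a constant plus $\mathcal H(\mathbf k)+o(t)$. The matrix $\mathcal H$ has inversion symmetry even when $H$ does not.

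At $M_j$ its even eigenvalues are $-m_j\pm R_j^+$ and its odd eigenvalues are $m_j\pm R_j^-$. The lowest two have equal parity when $A_j>0$ and opposite parity when $A_j<0$. The lowest one is even when $B_j>0$ and odd when $B_j<0$. The respective gaps at $M_j$ close only when $A_j=0$ or $B_j=0$.

Lemma 3 excludes all other closings. For the lowest band, note that $B_1B_2B_3=0$ if two $m_j$ vanish. The admissible values of $(m_j/t,\mathbf k)$ form a compact set, so the direct gap is at least $ct$. We can thus remove the $o(t)$ error without closing it. The parity formula then gives Eq. (3). ∎

**Proof of Theorem 1.** The mirror $\theta_1\leftrightarrow\theta_2$ gives $\mu_1=\mu_2$. Integrating Lemma 2(i) from $W=0$, and from the symmetric line $V''=V'$, gives

$$
\mu_1-\mu_0=\Big(\frac2\rho+o(1)\Big)(V'+V''),\qquad\mu_3-\mu_1=\Big(\frac2\rho+o(1)\Big)(V'-V''). \tag{10}
$$

Since $2V_c/\rho=\omega$, the threshold is where the first excited level of well $0$ crosses the ground levels of wells $1$ and $2$. We prove (b) first.

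*(b)* Apply Lemma 2 to sublattices $0,1,2$. Include sublattice $3$ if $\varepsilon_3-\varepsilon_0\le(1-\eta/2)\omega$. The parity product at $\mathbf k=0$ is $+1$. The products at $M_1$ and $M_2$ are equal by the mirror.

At $M_3$ the odd levels are $\mu_1\pm2t_{12}+o(t)$. Equation (10) gives $\mu_0\le\mu_1\le\mu_3$. By min–max, the first even level is at most $\mu_1+o(t)$ and the second is at least $\mu_1-o(t)$. The lowest two levels therefore have opposite parity, and $\nu_2=1$.

*(a)* Here $\mu_1=\mu_2=\mu_3$, and it remains to establish the gap. Write the hopping part of Eq. (8) as $T=\sum_jx_jJ_ju_j$. The $J_j$ are real antisymmetric matrices, and $(z\cdot J)^2=-|z|^2$ for $z\in\mathbb R^3$.

Put $\alpha=\sqrt{1+2\gamma}$ and $\beta=\sqrt{1-\gamma}$, and let $n$ be the imaginary unit along $\sum_ju_j$. Each $u_j$ has component $\alpha/\sqrt3$ along $n$. Its perpendicular part has squared length $2\beta^2/3$. Expanding these parts in two orthonormal directions and using Cauchy–Schwarz gives

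$$
T=\frac{\alpha}{\sqrt3}(x\cdot J)\,n+T_\perp,\qquad\|T_\perp\|\le\frac{2\beta|x|}{\sqrt3}.
$$

The matrix $(x\cdot J)n$ has eigenvalues $\pm|x|$, each twice. Its block on sublattices $1,2,3$ has eigenvalues $0,\pm|x|$. Let $T'$ be that block of $T$, and let $E_i$ denote eigenvalues in increasing order. For $|\delta|\le\frac14$ we have $\alpha-6\beta\ge1/\sqrt{17}$, and at every $\mathbf k$

$$
E_2(T),\ E_1(T')\le-(\alpha-2\beta)t,\qquad E_2(T')\ge-4\beta t . \tag{11}
$$

These bounds are at least $t/\sqrt{17}$ apart.

Suppose $\mu_1-\mu_0\le e^{-S/2h}$. Lemma 2(iii) then applies to all bonds, with $t_{ab}=t+o(t)$. The lattice operator is

$$\mu_1+T-(\mu_1-\mu_0)|0\rangle\langle0|+o(t).$$

Its second eigenvalue is at most $\mu_1+E_2(T)+o(t)$. By interlacing, its third is at least $\mu_1+E_2(T')-o(t)$.

Suppose instead $\mu_1-\mu_0>e^{-S/2h}$. By Lemma 2(ii), eliminating sublattice $0$ shifts the other levels by $O(V^Nt^2e^{S/2h})=o(t)$. The remaining bonds are equivalent by symmetry. Bands two to four are thus given by $\mu_1+(t_{12}/t)T'+o(t)$.

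In both cases Eq. (11) yields a spectral gap of at least $ct$. Bands two and three lie within $O(t)$ of $\mu_1$, which gives the upper bound.

*(c)* It suffices to treat sequences $V\to\infty$ along which $V'/V$ and $V''/V$ converge. If $\lim V'/V>0$, the limit of $|F|/V$ has its only global maximum at well $0$, and this maximum is nondegenerate.

If the limit is zero, there are four wells, each with spacing $\omega(1+o(1))$. They stay in place because they are inversion centres. Exactly,

$$|F(0)|^2-|F(\mathbf b_1)|^2=4V(V'+V''),\qquad|F(0)|^2-|F(\mathbf b_3)|^2=8VV'.$$

So wells $1,2,3$ lie at least $(1+\eta-o(1))\omega$ above well $0$.

In either case, Lemma 1 shows that the first band comes from the even ground state of well $0$. The second comes from its odd one-quantum states. The parity product is $-1$ at each of the four momenta, so $\nu_2=0$.

For fixed ratios, the oscillator potential is proportional to $\sum_j(1+W_j/V)(1+4W_j/V)\theta_j^2$. It is anisotropic when $V'>V''$. Its second level is then simple, and the gap is of order $\sqrt V$.

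*(d)* Lemma 2 applies to all four sublattices. By Eq. (10), $\mu_0$ and $\mu_3$ lie below $\mu_1=\mu_2$ by much more than $V^Nt$. The hoppings and the error term can be switched off without closing the gap, so $\nu_2=0$. ∎

**Proof of Theorem 3.** At $V=0$, the variables $2\theta_j+\phi_j$ turn $H/4$ into the undeformed model with depth $W/4$ and $\delta=0$. The original cell contains sixteen wells, where $\theta_1$ and $\theta_2$ are odd multiples of $\pi/4$. By Lemmas 1 and 2, their bands have exponentially small total width and lie $c\sqrt W$ below the others. Their orbitals concentrate at the wells.

Now add the bounded term $Vf\cdot\Gamma$. Its coupling to higher bands changes the low energies and their spectral projection by $O(W^{-1/2})$. Up to $o(1)$ in norm, its compression to the sixteen bands is diagonal, with entries

$$
-\frac V{\sqrt3}\sum_j\cos\theta_j\cos(2\theta_j+\phi_j)=\frac V{\sqrt3}(\sin\theta_1+\sin\theta_2+\cos\theta_3).
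$$

The bracket equals $-\sqrt2-1$ at the two wells with $\{\theta_1,\theta_2\}=\{-\pi/4,-3\pi/4\}$. Its next value is $-\sqrt2$. Hence the gap tends to $V/\sqrt3$. The projection onto the lowest two bands is $o(1)$-close to that of decoupled sites, so $\nu_2=0$. ∎

**Proof of Theorem 4.** At a momentum $\mathbf k_0$, the lowest free level contains one, two or three plane waves. Their momenta differ by vectors $\pm\mathbf k_j$. For $\mathbf k$ near $\mathbf k_0$, analytic perturbation theory reduces $H$ to a Hermitian matrix on these waves. It is a convergent series in $V$ and the $W_j$. Finitely many such neighbourhoods cover the zone, so the estimates below are uniform.

At $V=0$ the matrix does not mix the waves, because the deformation transfers only the momenta $\pm2\mathbf k_j$. A closed sequence of transfers has the same net number in all three directions. Each diagonal block therefore has the form $a+ib\,\Gamma_1\Gamma_2\Gamma_3$ with $a,b$ real. The coefficient $b$ is divisible by $W_1W_2W_3$ and depends on the phases only through their sum.

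When all $\phi_j\in\pi\mathbb Z$, inversion combined with $\Theta$ forces $b=0$. Hence $b=O(|W_1W_2W_3\sin\sum_j\phi_j|)$. Up to $O(cV)$, the matrix thus consists of a scalar energy for each wave plus the compression of $Vf\cdot\Gamma$.

First set $\delta=0$. With one wave, the gap above the lowest two bands is of order one. With two waves it is at least $V$. With three, the matrix splits into four isospectral $3\times3$ blocks. Their off-diagonal entries have modulus $V/2$, and the cyclic product of these entries is purely imaginary because $(\Gamma_1\Gamma_2\Gamma_3)^2=-1$.

Let $g$ be the lowest gap of such a block and $v$ its normalized ground state. Adding $gvv^*$ produces a scalar plus a matrix of rank at most one, whose cyclic product is real. Suppose $g\le0.6V$. The relative changes $z_{ab}=2g|v_av_b|/V$ of the three entries are each at most $0.6$ and sum to at most $1.2$. The phase of the cyclic product changes by at most

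$$\sum\arcsin z_{ab}\le1.25\times1.2<\pi/2,$$

which is a contradiction. So $g>0.6V$.

The term $\delta V\Gamma_4$ reduces the gap by at most $V/2$. For small $c$ the bands are therefore isolated, and they remain so as the $W_j$ are scaled to zero.

At $W=0$ we recover the parities of Ref. [3]. Both bands are even at $\mathbf k=0$. At $M_j$ the even and odd first-order blocks are $V(\pm\Gamma_j/2+\delta\Gamma_4)$, so each supplies one of the lowest two bands. Hence $\nu_2=1$. ∎

## IV. Conclusion

The lowest two bands of the bichromatic lattice are not always protected: at every depth, some deformation makes them a trivial insulator. In deep lattices with $|\delta|\le\frac14$, the isotropically deformed topological insulator ends at

$$V'=V''=\big(\tfrac14+o(1)\big)\sqrt{3\rho VE_R},$$

although its gap is exponentially small. An exponentially small excess of $V''$ over $V'$ already destroys it. Both examples of Ref. [5] have $V''\le V'$, the side on which Eq. (3) gives $\nu_1=0$ and $\nu_2=1$.

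Two questions remain open. Our thresholds are asymptotic, so they do not fix the boundaries at intermediate depths such as $V=0.5E_R$. Theorem 1(b) and the first part of 1(c) determine the invariant wherever it exists, but they do not by themselves exclude band touchings.

## References

1. C. L. Kane and E. J. Mele, Phys. Rev. Lett. **95**, 146802 (2005).
2. L. Fu and C. L. Kane, Phys. Rev. B **76**, 045302 (2007).
3. B. Béri and N. R. Cooper, Phys. Rev. Lett. **107**, 145301 (2011).
4. N. R. Cooper, Phys. Rev. Lett. **106**, 175301 (2011).
5. A. K. Ardabili, T. Dereli, and Ö. E. Müstecaplıoğlu, arXiv:1302.5524.
6. J. Wu, T.-L. Ho, and Y.-M. Lu, arXiv:1703.04776.
7. *Efficient prediction of topological superlattice bands with spin-orbit coupling*, arXiv:2511.17483.
8. Q. Gao and W. Chen, arXiv:2608.03278.
9. J. Shapiro and M. I. Weinstein, arXiv:2010.12097.
10. T. Guo and M. Zworski, arXiv:2605.08481; T. Guo, arXiv:2610.21462.
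11. B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).
12. M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999).
13. I. Martin and C. D. Batista, Phys. Rev. Lett. **101**, 156402 (2008).
14. K. Ohgushi, S. Murakami, and N. Nagaosa, Phys. Rev. B **62**, R6065 (2000).
15. B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).
16. S. Sternberg, Amer. J. Math. **79**, 809 (1957).
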